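\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\kk{\Bbbk}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\m{\mathsf{m}}
\newcommand\w{\mathsf{w}}
\newcommand\wP{\widetilde{P}}
\newcommand\sm{\setminus}
\newcommand\bpol{\operatorname{\mathsf{b-pol}}}
\newcommand\dist{\operatorname{dist}}
\newcommand\gr{\operatorname{gr}}

\title[Eliahou-Kervaire type resolutions on a simplex]
{Eliahou-Kervaire type resolutions and cell decompositions of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okazaki and Yanagawa showed that the Eliahou-Kervaire resolution of a
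Cohen-Macaulay stable ideal is supported by a regular CW ball. They also
showed that the modified Eliahou-Kervaire resolution of a Borel fixed ideal
is supported by a regular CW complex, again a ball in the Cohen-Macaulay case.
We give one short proof of all these statements. The complex is the image of
the staircase region of the ideal under an explicit map, and in the
Cohen-Macaulay case this image is a simplex by the intermediate value theorem.
No shellability is used.
\end{abstract}

\maketitle

\section{Introduction}

We work in $S=\kk[x_1,\dots,x_n]$, where $\kk$ is any field. The letter $I$
denotes a monomial ideal with $0\ne I\ne S$, and $G(I)$ its set of minimal
monomial generators.

Suppose that the oriented cells $\sigma$ of a CW complex $X$ carry
multidegrees $\gr(\sigma)$, which do not increase on passing to a cell in the
closure of $\sigma$. A multigraded free resolution is \emph{supported by} $X$
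if it has a basis $\{e(\sigma)\}$, with $e(\sigma)$ of homological degree
$\dim\sigma$ and multidegree $\gr(\sigma)$, such that
$$
\partial e(\sigma)=\sum_\tau\,[\sigma:\tau]\,x^{\gr(\sigma)-\gr(\tau)}\,e(\tau),
$$
where the $[\sigma:\tau]$ are the incidence numbers of $X$ (see \cite{BS,BaWe}).

Write $\max(\w)$ for the largest index of a variable dividing a monomial $\w$.
The ideal $I$ is \emph{Borel fixed} if $x_i\w/x_j\in I$ whenever $\w\in I$,
$x_j\mid\w$ and $i<j$; as in \cite{OY2}, the term has this meaning in every
characteristic. It is \emph{stable} if the same is required only for
$j=\max(\w)$. Eliahou and Kervaire \cite{EK} wrote down a minimal free
resolution $P_\bullet$ of every stable ideal. A Borel fixed ideal $I$ has a
polarization $\bpol(I)$, obtained by replacing each
$\m=x_{\alpha_1}\cdots x_{\alpha_e}\in G(I)$, where
$\alpha_1\le\dots\le\alpha_e$, with
$\bpol(\m)=x_{\alpha_1,1}\cdots x_{\alpha_e,e}$ (see \cite{NR,Y}).
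Okazaki and Yanagawa \cite{OY1} found a minimal free resolution $\wP_\bullet$
of $\bpol(I)$, the \emph{modified Eliahou-Kervaire resolution}.

Our purpose is a simpler proof of the following theorem, which collects
\cite[Theorem~3.8, Corollary~4.9, Theorem~5.1]{OY2}. The regularity statement
for $P_\bullet$ is due to Mermin \cite{M} and Clark \cite{C}, and is reproved
here as well.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\it The resolution $P_\bullet$, for $I$ stable, and the resolution
$\wP_\bullet$, for $I$ Borel fixed, are supported by regular CW complexes.
If $S/I$ is Cohen-Macaulay of codimension $h$, then in both cases the
underlying space can be taken to be an $(h-1)$-simplex, hence a closed ball.}
\medskip

The proof in \cite{OY2} starts from the poset of basis elements. Following
Clark, it obtains regularity from an EL-labeling and Bj\"orner's criterion for
CW posets. It then shows that the order complex is a constructible
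pseudomanifold with boundary, and applies a recognition theorem for balls.
Each resolution needs its own combinatorial lemmas. Dochtermann and Mohammadi
\cite{DM} and Goodarzi \cite{G} extended the regularity of $P_\bullet$ to
ideals with linear quotients and a regular decomposition function, by
assembling each cell from simplices. That class does not contain $\bpol(I)$ in
general \cite[\S3]{OY1}. We know of no proof of the whole theorem other than
the one in \cite{OY2}.

We start from the space instead. Rounding down attaches a monomial to each
point of $\RR^n_{\ge0}$. We round the coordinates for $P_\bullet$, and their
partial sums for $\wP_\bullet$. The points whose monomial lies in $I$ form a
polytopal complex $W$. Take a continuous function $f$ that vanishes on $W$ and
is strictly decreasing elsewhere, and put
$$
\Phi(a)=\bigl(f(a_1,0,\dots,0),\ f(a_1,a_2,0,\dots,0),\ \dots,\ f(a_1,\dots,a_n)\bigr).
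$$
The required complex is $\Phi(W)$, and the differential of the resolution is
the image of the boundary formula for a cube or a product of simplices.
Besides the formulas defining the two resolutions, we use only textbook facts
on convex polytopes and CW complexes, and invariance of domain.

Two ingredients have earlier sources. The products of simplices are the boxes
of Nagel and Reiner \cite{NR}, that is, the cells of the staircase subdivision
of a dilated simplex \cite{S,DJS}. Recognizing a ball one coordinate at a
time, as a graph or a region between two graphs, is the method used for
cylindrical algebraic decompositions \cite{SS,DLS}.

\section{Preliminaries}

Put $[k]=\{1,\dots,k\}$, and identify a monomial with its exponent vector in
$\RR^n$. We treat two cases together, by means of linear forms
$\ell_1,\dots,\ell_n$ on $\RR^n$ and monomials $\w^{(i)}$, defined for
$i<\max(\w)$.
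\begin{itemize}
\item In the \emph{ordinary case}, $I$ is stable, $\ell_k(a)=a_k$, and
$\w^{(i)}=x_i\w$.
\item In the \emph{modified case}, $I$ is Borel fixed,
$\ell_k(a)=a_1+\dots+a_k$, and $\w^{(i)}=x_i\w/x_p$, where $p$ is the least
index with $p>i$ and $x_p\mid\w$.
\end{itemize}
Given $F\subseteq[n]$ and a monomial $\w$, we partition $F$ into the
\emph{columns} of $(F,\w)$. In the ordinary case they are the singletons. In
the modified case, $i$ and $j$ share a column when $\ell_i(\w)=\ell_j(\w)$.
Let $L(F,\w)$ be the set consisting of the largest element of each column.

The \emph{initial segments} of $\w=x_{\alpha_1}\cdots x_{\alpha_e}$, where
$\alpha_1\le\dots\le\alpha_e$, are the monomials
$x_{\alpha_1}\cdots x_{\alpha_j}$ with $0\le j\le e$. For $\w\in I$, let
$g(\w)$ be the shortest one lying in $I$. Then $\m=g(\w)$ belongs to $G(I)$,
because $\m/x_i\in I$ would give $\m/x_{\max(\m)}\in I$ by stability. Thus $g$
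is the decomposition function of \cite{EK}. A pair $(F,\m)$ is
\emph{admissible} if $\m\in G(I)$ and $F\subseteq[\max(\m)-1]$.

We recall the resolutions from \cite[Theorem~2.1]{EK} and
\cite[Theorem~2.6]{OY1}. Each has a basis $e(F,\m)$ indexed by the admissible
pairs. The homological degree of $e(F,\m)$ is $\#F$, and its multidegree is
that of
$$
\m\prod_{i\in F}x_i\quad\text{in }P_\bullet,\qquad\qquad
\bpol(\m)\prod_{i\in F}x_{i,\,\ell_i(\m)+1}\quad\text{in }\wP_\bullet.
$$
The monomial factors in the differential are dictated by the multidegrees, so
we omit them. For $F=\{i_1<\dots<i_q\}$, the differential then reads
\begin{equation}\label{eq:diff}
\partial e(F,\m)=\sum_{r=1}^q(-1)^r e(F\sm i_r,\m)
-\sum_{i_r\in B(F,\m)}(-1)^r e\bigl(F\sm i_r,\,g(\m^{(i_r)})\bigr).
\end{equation}
Here $B(F,\m)$ consists of the $i\in F$ for which $\m'=g(\m^{(i)})$ satisfies
\begin{enumerate}
\item[(a)] $(F\sm i,\m')$ is admissible;
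\item[(b)] in the modified case, $\ell_j(\m')=\ell_j(\m)$ for all $j\in F\sm i$.
\end{enumerate}
(In \cite{OY1} the set $F$ is recorded as
$\{(i,\ell_i(\m)+1)\mid i\in F\}$, and (a), (b) are the two conditions of
\cite[Definition~2.1]{OY1}.)

\begin{lem}[cf.\ {\cite[Lemma~2.5]{OY1}}]\label{lem:B}
$B(F,\m)$ is the set of $i\in L(F,\m)$ satisfying {\rm(a)}.
\end{lem}

\begin{proof}
Only the modified case needs an argument. Assume (a), and let $j\in F\sm i$.
Since $\m'$ is an initial segment of $\m^{(i)}=x_i\m/x_p$ and $j<\max(\m')$,
we have $\ell_j(\m')=\ell_j(\m^{(i)})$. This differs from $\ell_j(\m)$ exactly
when $i<j<p$, that is, when $j$ comes after $i$ in its column.
\end{proof}

A finite \emph{regular CW complex} is a Hausdorff space partitioned into
finitely many cells $\sigma$, such that $\overline\sigma$ is homeomorphic to a
closed ball with interior $\sigma$, and $\overline\sigma\sm\sigma$ is covered
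by cells of smaller dimension. Its face order is generated by the relations of
codimension one, and these have incidence numbers $\pm1$
(see \cite[\S6.2]{BH}).

The next lemma is our only tool for recognizing balls. For a statement of this
kind in semialgebraic geometry, see \cite[Lemma~5]{SS} and its use in
\cite[\S3.1]{DLS}.

\begin{lem}\label{lem:band}
Let $D$ be homeomorphic to a closed $q$-ball, with interior $D^\circ$. Let
$u\le v$ be continuous real functions on $D$ with $u<v$ on $D^\circ$. Then
$$
R=\{(y,t)\mid y\in D,\ u(y)\le t\le v(y)\}
$$
is a closed $(q+1)$-ball with interior
$\{(y,t)\mid y\in D^\circ,\ u(y)<t<v(y)\}$.
\end{lem}

\begin{proof}
We may take $D$ to be the Euclidean unit ball. The set $Z$ where $u=v$ is a
closed subset of the unit sphere. Hence
$$
\varphi(y)=\min_{z\in Z\cup\{0\}}\bigl(1-\langle y,z\rangle\bigr)
$$
is continuous, concave and nonnegative on $D$, with zero set $Z$. So
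$K=\{(y,t)\mid y\in D,\ 0\le t\le\varphi(y)\}$ is a convex body in
$\RR^{q+1}$. The quotient maps of $D\times[0,1]$ onto $R$ and onto $K$ which
send $(y,s)$ to $(y,(1-s)u(y)+sv(y))$ and to $(y,s\varphi(y))$ have the same
fibers. They induce a homeomorphism $R\cong K$ that matches the two images of
$D^\circ\times(0,1)$.
\end{proof}

\section{A map from an upper set to a simplex}\label{sec:map}

Order $O=\RR^n_{\ge0}$ componentwise. In this section $W$ is any nonempty
closed subset of $O\sm\{0\}$ such that $a\in W$ and $a\le b$ imply $b\in W$.

For $a\in O$ put $a_{\le k}=(a_1,\dots,a_k,0,\dots,0)$. The \emph{path} of $a$
is the polygonal path through $0=a_{\le0},a_{\le1},\dots,a_{\le n}=a$. For
$a\in W$, let $\rho(a)$ be the first point of this path that lies in $W$. Then
$E=\rho(W)$ is the set of those $a\in W$ whose path meets $W$ only at $a$.

The function
$$
f(a)=\frac{\dist(a,W)}{\dist(0,W)\,(1+a_1+\dots+a_n)}
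$$
is continuous on $O$, has zero set $W$, and satisfies $f(0)=1$. If $a\le b$,
then $W+(b-a)\subseteq W$, so $\dist(b,W)\le\dist(a,W)$. Therefore $f$ is
weakly decreasing, and
\begin{equation}\label{eq:strict}
f(a)>f(b)\qquad\text{if $a\le b$, $a\ne b$ and $a\notin W$.}
\end{equation}
Define $\Phi_k(a)=(f(a_{\le1}),\dots,f(a_{\le k}))$ and $\Phi=\Phi_n$. The map
$\Phi$ sends $W$ into the $(n-1)$-simplex
$$
\Delta=\{y\in\RR^n\mid 1\ge y_1\ge\dots\ge y_n=0\}.
$$

\begin{lem}\label{lem:Phi}
The maps above have the following properties.
\begin{enumerate}
\item If $a_{\le k}\ne b_{\le k}$ and $\Phi_k(a)=\Phi_k(b)$, then $a,b\in W$
and $\rho(a)=\rho(b)$. In particular, $\Phi$ is injective on $E$.
\item $\Phi=\Phi\circ\rho$ on $W$.
\item If $O\sm W$ is bounded, then $\Phi(W)=\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $j\le k$ be the first index with $a_j\ne b_j$, say $a_j<b_j$. As
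$f(a_{\le j})=f(b_{\le j})$, we get $a_{\le j}\in W$ from \eqref{eq:strict}.
The paths of $a$ and $b$ coincide up to this point.

(2) Suppose $\rho(a)$ lies on the segment from $a_{\le k-1}$ to $a_{\le k}$.
The points $a_{\le j}$ and $\rho(a)_{\le j}$ are equal for $j<k$, and both lie
in $W$ for $j\ge k$.

(3) Let $y\in\Delta$ and put $y_0=1$. Suppose $a_1,\dots,a_{k-1}$ have been
chosen with $f(a_{\le k-1})=y_{k-1}$. The function
$t\mapsto f(a_1,\dots,a_{k-1},t,0,\dots,0)$ equals $y_{k-1}$ at $t=0$ and
vanishes for large $t$. So it takes the value $y_k$ at some $t=a_k$. After $n$
steps we have $\Phi(a)=y$, and $a\in W$ because $y_n=0$.
\end{proof}

We write $Q^\circ$ for the relative interior of a convex polytope $Q$.

\begin{prop}\label{prop:ball}
Let $Q\subseteq W$ be a convex polytope with $Q^\circ\subseteq E$. Then
$\Phi(Q)$ is a closed ball of dimension $\dim Q$, and $\Phi$ maps $Q^\circ$
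homeomorphically onto its interior.
\end{prop}

\begin{proof}
The projection $Q_k=\{a_{\le k}\mid a\in Q\}$ is a polytope, and $Q_k^\circ$
is the projection of $Q^\circ$. We show by induction on $k$ that
$D_k=\Phi_k(Q_k)$ is a closed ball of dimension $\dim Q_k$ with interior
$\Phi_k(Q_k^\circ)$. For $k=0$ it is a point. For $k\ge1$, let
$\varepsilon_k$ be the $k$-th unit vector, and write
$$
Q_k=\{a+t\varepsilon_k\mid a\in Q_{k-1},\ \lambda(a)\le t\le\mu(a)\},
$$
where $\lambda$ and $\mu$ are continuous and piecewise linear, and
$\mu-\lambda$ is concave.

Consider the functions $f(a+\mu(a)\varepsilon_k)$ and
$f(a+\lambda(a)\varepsilon_k)$ on $Q_{k-1}$. If two distinct points of
$Q_{k-1}$ have the same image in $D_{k-1}$, then they lie in $W$ by
Lemma~\ref{lem:Phi}(1), and both functions vanish at them. Since $Q_{k-1}$ is
compact, the functions therefore descend to continuous functions $u\le v$ on
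$D_{k-1}$. As $f$ is continuous and weakly decreasing,
$$
D_k=\{(y,t)\mid y\in D_{k-1},\ u(y)\le t\le v(y)\}.
$$

If $\lambda=\mu$, then $Q_k$ and $D_k$ are graphs over $Q_{k-1}$ and
$D_{k-1}$, and the claim follows. Otherwise $\lambda<\mu$ on $Q_{k-1}^\circ$
by concavity, and
$$
Q_k^\circ=\{a+t\varepsilon_k\mid a\in Q_{k-1}^\circ,\ \lambda(a)<t<\mu(a)\}.
$$
No such point $a+t\varepsilon_k$ lies in $W$. Indeed, for $t<t'<\mu(a)$ we
have $a+t'\varepsilon_k=c_{\le k}$ for some $c\in Q^\circ\subseteq E$, and
$a+t\varepsilon_k$ strictly precedes $c$ on the path of $c$. By
\eqref{eq:strict}, $f(a+t\varepsilon_k)$ is thus strictly decreasing on
$[\lambda(a),\mu(a)]$ for every $a\in Q_{k-1}^\circ$. So $u<v$ on the interior
of $D_{k-1}$, and $\Phi_k(Q_k^\circ)$ is the region strictly between the two
graphs over that interior. Lemma~\ref{lem:band} completes the induction.

Finally, $\Phi:Q^\circ\to\Phi(Q^\circ)$ is a continuous bijection, by
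Lemma~\ref{lem:Phi}(1), between open balls of the same dimension. It is a
homeomorphism by invariance of domain.
\end{proof}

\section{Regular CW complexes supporting the two resolutions}

We return to the ordinary and the modified case. For $a\in O$, define a
monomial $\w(a)$ and a set $F(a)$ by
$$
\ell_k(\w(a))=\lfloor\ell_k(a)\rfloor\quad(k\in[n]),\qquad
F(a)=\{k\mid a_k>0,\ \ell_k(a)\notin\ZZ\}.
$$
For $F\subseteq[n]$ and any monomial $\w$, put
$$
C(F,\w)=\{a\in O\mid F(a)=F,\ \w(a)=\w\}.
$$

\begin{lem}\label{lem:cells}
The sets $C(F,\w)$ are the open cells of the polytopal subdivision of $O$ cut
out by the hyperplanes $\ell_k=c$ with $k\in[n]$ and $c\in\ZZ$. The functions
$t_i=\ell_i-\ell_i(\w)$, $i\in F$, are affine coordinates on $C(F,\w)$, and
identify it with the set given by
\begin{equation}\label{eq:cell}
0<t_i<1,\qquad t_i<t_j\ \text{ whenever $i<j$ share a column of $(F,\w)$.}
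\end{equation}
Orient each cell by these coordinates, in increasing order of $i$. If
$F=\{i_1<\dots<i_q\}\subseteq[\max(\w)-1]$, then
\begin{equation}\label{eq:bdry}
\partial C(F,\w)=\sum_{r=1}^q(-1)^rC(F\sm i_r,\w)
-\sum_{i_r\in L(F,\w)}(-1)^rC(F\sm i_r,\w^{(i_r)}).
\end{equation}
\end{lem}

\begin{proof}
In the ordinary case, $C(F,\w)$ is the open unit cube with lowest vertex $\w$
and edge directions $F$, and \eqref{eq:bdry} is the usual cubical boundary.

In the modified case, put $t_k=\ell_k(a)-\ell_k(\w)$ for all $k\in[n]$, and
$t_0=0$. Let $t_k^-=0$ if $x_k\mid\w$, and $t_k^-=t_{k-1}$ otherwise. We have
$a_k=\deg_{x_k}(\w)+t_k-t_{k-1}$. Hence $a$ is a point of $O$ with $\w(a)=\w$
if and only if $t_k^-\le t_k<1$ for all $k$, and then $k\in F(a)$ if and only
if $t_k^-<t_k$. So on $C(F,\w)$ each $t_k$ equals $t_i$, where $i$ is the
largest element of $F\cap[k]$ with $\ell_i(\w)=\ell_k(\w)$, or equals $0$ if
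there is no such $i$. This gives \eqref{eq:cell}. It also shows that $(F,\w)$
determines which $a_k$ vanish and which $\ell_k(a)$ are integers, besides the
numbers $\lfloor\ell_k(a)\rfloor$. Conversely, these data determine $(F,\w)$.
This proves the first assertion.

By \eqref{eq:cell}, the closure of $C(F,\w)$ is a product of simplices, one
for each column. Its facets are $t_i=t_i^-$ for $i\in F$, and $t_i=1$ for
$i\in L(F,\w)$. The interior of the former is $C(F\sm i,\w)$. For the latter,
write $\w^{(i)}=x_i\w/x_p$. At its interior points, $t_j=1$ exactly for
$i\le j<p$, so $\w(a)=\w^{(i)}$ and $F(a)=F\sm i$. Both facets are oriented by
the $t_j$ with $j\in F\sm i$. The outward direction is that of decreasing
$t_i$ on the former, and of increasing $t_i$ on the latter. For $i=i_r$ the
signs are therefore $(-1)^r$ and $(-1)^{r-1}$.
\end{proof}

Now let $W=\{a\in O\mid\w(a)\in I\}$.

\begin{lem}\label{lem:rho}
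The set $W$ is a subcomplex of this subdivision and satisfies the assumptions
of Section~\ref{sec:map}. For $\w\in I$, $\m=g(\w)$ and $k=\max(\m)$, we have
$$
\rho(C(F,\w))\subseteq C(F\cap[k-1],\m).
$$
If $F\subseteq[k-1]$, then $\rho:C(F,\w)\to C(F,\m)$ is an orientation
preserving homeomorphism. In particular, $E$ is the disjoint union of the
cells $C(F,\m)$ with $(F,\m)$ admissible.
\end{lem}

\begin{proof}
A monomial $\w$ lies in $I$ if and only if some $\m\in G(I)$ satisfies
$\ell_j(\w)\ge\ell_j(\m)$ for all $j$. Only the ``if'' part in the modified
case needs comment. There the inequalities say that $\deg\w\ge\deg\m$ and
that, with the variables listed in increasing order, the $r$-th variable of
$\w$ has index at most that of the $r$-th variable of $\m$, for $r\le\deg\m$.
Since $I$ is Borel fixed, an initial segment of $\w$ then lies in $I$.
Consequently
$$
W=\bigcup_{\m\in G(I)}\{a\in O\mid\ell_j(a)\ge\ell_j(\m)\text{ for all }j\}.
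$$
This set is nonempty, closed and upward closed, and misses $0$. Being a closed
union of cells, it is a subcomplex.

Let $a\in C(F,\w)$, and let $b$ move along the $j$-th segment of the path of
$a$. The monomial $\w(b)$ agrees with $\w$ in $x_1,\dots,x_{j-1}$ and involves
no variable after $x_j$. Its exponent of $x_j$ starts at $0$, and goes up by
one whenever $\ell_j(b)$ reaches a new integer. Along the whole path, $\w(b)$
thus runs through the initial segments of $\w$ in order. So $\rho(a)$ is the
point of the $k$-th segment at which $\ell_k=\ell_k(\m)$, and it satisfies
$\w(\rho(a))=\m$ and $F(\rho(a))=F\cap[k-1]$.

If $F\subseteq[k-1]$, then $\ell_i(\w)=\ell_i(\m)$ and
$\ell_i(\rho(a))=\ell_i(a)$ for $i\in F$. The two cells then have the same
description \eqref{eq:cell}, and $\rho$ is the identity in these coordinates.
\end{proof}

The main theorem now follows.

\begin{thm}\label{thm:main}
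The resolution $P_\bullet$, for $I$ stable, and the resolution $\wP_\bullet$,
for $I$ Borel fixed, are supported by regular CW complexes. If $S/I$ is
Cohen-Macaulay of codimension $h$, then in both cases the underlying space can
be taken to be an $(h-1)$-simplex, hence a closed ball.
\end{thm}

\begin{proof}
Put $X=\Phi(W)$, and $\sigma(F,\m)=\Phi(C(F,\m))$ for admissible $(F,\m)$. By
Lemmas~\ref{lem:Phi} and~\ref{lem:rho}, these finitely many sets partition
$X$, and
\begin{equation}\label{eq:image}
\Phi(C(F,\w))\subseteq\sigma\bigl(F\cap[\max(g(\w))-1],\,g(\w)\bigr)
\qquad\text{for all }\w\in I.
\end{equation}
By Proposition~\ref{prop:ball}, the closure of $\sigma(F,\m)$ is a closed ball
of dimension $\#F$ with interior $\sigma(F,\m)$. Its boundary is covered by
cells of smaller dimension, by \eqref{eq:image} applied to the proper faces of
$C(F,\m)$. Thus $X$ is a regular CW complex, and $\Phi:W\to X$ is a cellular
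map.

Orient $\sigma(F,\m)$ by the homeomorphism from $C(F,\m)$. Let $\w\in I$. If
$(F,g(\w))$ is admissible, then $\Phi=\Phi\circ\rho$ maps $C(F,\w)$
homeomorphically onto $\sigma(F,g(\w))$ and preserves orientation. If not, it
maps $C(F,\w)$ into a cell of smaller dimension. The induced map of cellular
chain complexes is therefore
$$
C(F,\w)\longmapsto
\begin{cases}
\sigma(F,g(\w))&\text{if $(F,g(\w))$ is admissible,}\\
0&\text{otherwise.}
\end{cases}
$$
Apply it to \eqref{eq:bdry} for an admissible pair $(F,\m)$. By
Lemma~\ref{lem:B}, the result is exactly \eqref{eq:diff}, with $\sigma$ in
place of $e$. Give $\sigma(F,\m)$ the multidegree of $e(F,\m)$. This grading
respects the face order, since every face of codimension one occurs in
\eqref{eq:diff}. Hence $X$ supports the resolution.

Suppose that $S/I$ is Cohen-Macaulay. Choose $\m\in G(I)$ with $k=\max(\m)$ as
large as possible. By stability, $I:(\m/x_k)=(x_1,\dots,x_k)$. So this prime
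is associated to $I$, and it contains every minimal prime of $I$. As there are
no embedded primes, $\sqrt I=(x_1,\dots,x_k)$ and $k=h$. The admissible pairs
and \eqref{eq:diff} depend only on $G(I)$, so we may construct $X$ with $n=h$.
Then only finitely many monomials lie outside $I$, and $O\sm W$ is bounded.
Lemma~\ref{lem:Phi}(3) gives $X=\Delta$.
\end{proof}

\begin{exmp}
Let $I=(x_1,x_2,x_3)^2$. In the ordinary case, $E$ contains three open
squares, with lowest vertices $x_3^2$, $x_2x_3$ and $x_1x_3$. The second has
the edge $C(\{2\},x_1x_2x_3)$, which $\rho$ sends to the point $x_1x_2$. The
third has the edge $C(\{2\},x_1^2x_3)$, which goes to $x_1^2$. No other edge of
these squares is collapsed, so the triangle $\Delta$ is divided into one
quadrilateral and two triangles. In the modified case, $E$ is already the
triangle $a_1+a_2+a_3=2$ in $O$, cut by the lines $a_1=1$ and $a_1+a_2=1$.
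\end{exmp}

\section{Final remarks}

Let $I$ be Borel fixed. The substitutions $x_{i,j}\mapsto x_i$ and
$x_{i,j}\mapsto x_{i+j-1}$ turn $\wP_\bullet$ into minimal free resolutions of
$I$ and of the associated squarefree strongly stable ideal $I^\sigma$,
respectively \cite{Y,OY1}. They change the multidegrees but not the
formula~\eqref{eq:diff}. We thus recover the following statement of
\cite[\S6]{OY2}.

\begin{cor}
The modified Eliahou-Kervaire resolutions of $I$ and $I^\sigma$ are supported
by a regular CW complex, which can be taken to be a closed ball when $S/I$ is
Cohen-Macaulay.
\end{cor}

\begin{rem}
(1) Without the Cohen-Macaulay hypothesis, $X$ need not be a ball. The example
$I=(x_1^2,x_1x_2,x_1x_3,x_2^3,x_2^2x_3)$ of \cite[Remark~6.2]{OY2} looks as
follows in the modified case. The $2$-cells of $E$ are the triangle
$C(\{1,2\},x_1x_3)$ and the square $C(\{1,2\},x_2^2x_3)$. The edge
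$C(\{2\},x_1x_2x_3)$ of the square collapses to $x_1x_2$, and $X$ consists of
two triangles with this vertex in common.

(2) The cells $\sigma(F,\m)$ are in general curved subsets of $\Delta$. Our
construction therefore does not decide whether $\wP_\bullet$ is always
supported by a polytopal complex \cite[Question~6.3]{OY2}. It also bypasses,
and does not reprove, the EL-shellability and constructibility statements that
serve as intermediate steps in \cite{C,OY2}.
\end{rem}

\end{document}
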